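\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Leb}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title{Singularity and empty interior for random Bernoulli convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the random Bernoulli convolution
\[
\mu_\omega=\mathop{\circledast}_{k=1}^\infty\frac{\delta_0+\delta_{\lambda_1\cdots\lambda_k}}2,
\]
where the $\lambda_k$ are i.i.d.\ with a law that need not have a density. We show that randomness does not remove the arithmetic obstruction to absolute continuity. For a Baire generic law on any compact interval in $(0,1)$, the measure $\mu_\omega$ is almost surely singular and its Fourier transform does not tend to zero. On the other hand, very little noise restores the expected behaviour. If $\exp\E\log\lambda_1>1/2$ and $\log\lambda_1$ has an independent summand $\sum\pm r_i$ with $\log\log(1/r_i)=o(i)$, then $\mu_\omega$ has an $L^2$ density almost surely. This fails if $o(i)$ is replaced by $O(i^{10})$. Finally, we construct a homogeneous random self-similar set on the line which almost surely has empty interior, although its natural measure has an $L^2$ density.
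\end{abstract}

\section{Introduction}

The Bernoulli convolution $\nu_\lambda$ is the law of $\sum_k\pm\lambda^k$ with independent fair signs. Solomyak \cite{Sol} proved that it has an $L^2$ density for almost every $\lambda\in(1/2,1)$, and Cheng, Fang, Ma and Zhang \cite{CFMZ} recently obtained the same conclusion for every rational $\lambda$ in this range. The known exceptions are arithmetic: reciprocals of Pisot numbers, found by Erd\H os \cite{Erd}, and some further algebraic numbers found in \cite{OAI}.

It is natural to expect that such exceptions disappear when the contraction ratio is chosen afresh at every step. Let $W=[\lambda_{\min},\lambda_{\max}]\subset(0,1)$ be a non-degenerate interval. Let $\mathcal P(W)$ be the space of Borel probability measures on $W$ with the weak topology. Given $\eta\in\mathcal P(W)$, let $\omega=(\lambda_k)$ be i.i.d.\ with law $\eta$, write $R_k=\lambda_1\cdots\lambda_k$, and set
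\[
\mu_\omega=\mathop{\circledast}_{k=1}^\infty\frac{\delta_0+\delta_{R_k}}2,\qquad
\Lambda_\omega=\operatorname{supp}\mu_\omega,\qquad
\lambda_g=\exp\E\log\lambda_1 .
\]
If $\lambda_g<1/2$, then $\Lambda_\omega$ is almost surely null for Lebesgue measure $\Leb$. Peres, Simon and Solomyak \cite{PSS} proved that if $\eta$ has a bounded density and $\lambda_g>1/2$, then $\mu_\omega\ll\Leb$ almost surely. They obtained an $L^2$ density when the density of $\eta$ has bounded variation. For uniform $\eta$, Baker, Koivusalo, Troscheit and Zhang \cite{BKTZ} showed that $\widehat\mu_\omega(\xi)=\int e^{-2\pi i\xi x}d\mu_\omega(x)$ decays polynomially almost surely, and that $\Lambda_\omega$ has interior points almost surely when $\lambda_g>2/\pi$.

Two ideas motivate \cite{BKTZ}. One is that randomness should destroy the algebraic rigidity responsible for singularity. The other is the question of Peres and Solomyak \cite{PS} whether a self-similar set of positive measure must have interior points. This paper examines both of them for general noise. We do not pursue the optimal thresholds for the uniform law.

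Our first result shows that the first expectation fails for most laws, in the sense of category, however close the ratios are to $1$.

\begin{theorem}\label{thm:generic}
For every $W$ there is a residual set of $\eta\in\mathcal P(W)$ for which the following hold almost surely.
\begin{enumerate}
\item[(a)] $\limsup_{\xi\to\infty}|\widehat\mu_\omega(\xi)|>0$, and $\mu_\omega$ is singular.
\item[(b)] If $\lambda_{\min}<1/2$, then $\Leb(\Lambda_\omega)=0$.
\end{enumerate}
\end{theorem}

A generic $\eta$ has no atoms and has full support. So there are such laws, arbitrarily close to the uniform law, for which the absolute continuity and Fourier decay theorems of \cite{PSS,BKTZ} fail. When $\lambda_{\min}<1/2$, the theorems on interior points fail as well. The assumption in (b) is needed, since $\Lambda_\omega$ is an interval when $\lambda_{\min}\ge1/2$.

Randomness can even create singularity. If $\lambda_k=2/3$ with probability $3/5$ and $\lambda_k=3/4$ otherwise, then $\mu_\omega$ is almost surely singular (Remark~\ref{rem:example}), whereas $\nu_{2/3}$ and $\nu_{3/4}$ are absolutely continuous by \cite{CFMZ}. The reason is that $1/\lambda_k$ can be an integer \emph{on average}, so that Erd\H os's argument applies at a random sequence of scales. The passage from a dense set of resonant parameters to a residual set of singular ones follows Nazarov, Peres and Shmerkin \cite{NPS}; see also Simon and V\'ag\'o \cite{SV}.

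Theorem~\ref{thm:generic} raises the question of how much noise is needed. To measure this, suppose that $\lambda_1$ takes values in $W$ and has the form
\begin{equation}\label{eq:noise}
\lambda_1=\lambda^0\exp\Big(\sum_{i\ge1}b_ir_i\Big),\qquad 0<r_{i+1}\le r_i/2,
\end{equation}
where the $b_i$ are independent fair signs and $\lambda^0$ is any random variable independent of them. For instance, $\lambda^0$ may be the reciprocal of a fixed Pisot number. The faster $r_i$ decays, the thinner the noise.

\begin{theorem}\label{thm:thin}
\begin{enumerate}
\item[(a)] Assume \eqref{eq:noise} with $\log\log(1/r_i)=o(i)$. If $\lambda_g>1/2$, then $\mu_\omega$ has an $L^2$ density almost surely. If $\lambda_g>2^{-1/2}$, then almost surely the density is continuous and $\Lambda_\omega$ has interior points.
\item[(b)] There is a law of the form \eqref{eq:noise} on $[0.6,0.8]$, with $\log\log(1/r_i)=O(i^{10})$, for which $\mu_\omega$ is almost surely singular.
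\end{enumerate}
\end{theorem}

Thus the sharp threshold $1/2$ persists for laws of packing dimension zero, where transversality is unavailable. As in the work of Varj\'u \cite{Var} and of Kittle and Kogler \cite{KK}, we gain smoothness at each scale from many small conditionally independent summands. To reach the sharp threshold, we control the scales at which this fails by Finner's inequality \cite{Fin}.

We turn to interior points. Jiang and Xi \cite{JX} recently found a self-similar set on the line with positive measure and empty interior. Their construction depends on the simultaneous use of two incommensurable ratios, so it does not apply to homogeneous systems, whose attractors are infinite sumsets. For random systems, the results of \cite{PSS,BKTZ,DSSS,BR} all produce interior points. We show that a homogeneous random system can behave differently.

\begin{theorem}\label{thm:fat}
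There is an i.i.d.\ sequence of iterated function systems on $\R$, each consisting of four similarities with a common ratio in $\{2^{-1},2^{-32}\}$ and translations in $[0,1]$, with the following property. Almost surely, the equal-weight measure on the attractor has an $L^2$ density, and the attractor has empty interior.

This measure is a Bernoulli convolution $\mu_\omega$ whose ratios $\lambda_j\in[2^{-32},7/8]$ are $1$-dependent: for every $j$, the families $(\lambda_i)_{i<j}$ and $(\lambda_i)_{i>j}$ are independent.
\end{theorem}

Here rare runs of strong contraction bring the number of overlapping cylinders down to a large but bounded mean. At such scales the covering has Poisson statistics. It therefore leaves gaps everywhere, while the $L^2$ norm hardly changes. The Poisson limit is proved by the factorial moment method used for random subset sums by Borgs, Chayes, Mertens and Nair \cite{BCMN}.

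Two questions are not settled here. We do not know whether the ratios in Theorem~\ref{thm:fat} can be made i.i.d., nor where between $o(i)$ and $O(i^{10})$ the transition in Theorem~\ref{thm:thin} lies.

The three theorems are proved in Sections~\ref{sec:generic}, \ref{sec:thin} and \ref{sec:fat}. We will use three standard facts. First,
\[
|\widehat\mu_\omega(\xi)|=\prod_{k\ge1}|\cos(\pi\xi R_k)|,
\]
and this is continuous in $\omega\in W^\N$. Second, $\mu_\omega$ is of pure type by the Jessen--Wintner theorem \cite{JW}, so it is singular whenever $\widehat\mu_\omega$ does not tend to zero. Third, a probability measure $\mu$ has an $L^2$ density if
\begin{equation}\label{eq:L2}
\liminf_{\delta\to0}\ \delta^{-1}(\mu\times\mu)\{(x,y):|x-y|\le\delta\}<\infty,
\end{equation}
because this expression bounds $\|\mu*\delta^{-1}\mathbf 1_{[0,\delta]}\|_2^2$.

\section{Proof of Theorem \ref{thm:generic}}\label{sec:generic}

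Write $\theta_k=1/\lambda_k$ and let $\sigma$ be the left shift. Given $K\in\N$, call a time $n$ \emph{$K$-resonant} if $K\theta_j\cdots\theta_n\in\Z$ for all $1\le j\le n$. In that case $\xi=K/R_n$ satisfies $\xi R_j\in\Z$ for all $j\le n$. Hence, with $C=(1-\lambda_{\max})^{-1}$,
\begin{equation}\label{eq:res}
\widehat\mu_\omega(\xi)=\widehat\mu_{\sigma^n\omega}(K),\qquad
\xi\Lambda_\omega\subset(\Z\cap[0,C\xi])+K\Lambda_{\sigma^n\omega}.
\end{equation}

Let $\Gamma=\{2^a3^b:a,b\in\Z\}$, and let $v_2,v_3$ be the $2$-adic and $3$-adic valuations. Call $\eta$ \emph{arithmetic} if it is supported on a finite subset of $\Gamma$ and
\[
\E v_2(\theta_1)>0,\qquad \E v_3(\theta_1)>0 .
\]
Call $K\in\N$ \emph{admissible} for $\eta$ if, with positive probability, $K\theta_1\cdots\theta_j\in\Z$ for all $j$. Multiples of admissible integers are admissible. If $\eta$ is arithmetic, both valuations of $\theta_1\cdots\theta_j$ tend to $+\infty$ almost surely, so $6^m$ is admissible for large $m$.

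\begin{lemma}\label{lem:erg}
Let $K$ be admissible and let $A\subset W^\N$ have positive probability. Almost surely, the $K$-resonant times $n$ with $\sigma^n\omega\in A$ contain a set of positive density.
\end{lemma}

\begin{proof}
Extend $\omega$ to a two-sided i.i.d.\ sequence. The events $\{K\theta_{-j}\cdots\theta_0\in\Z\text{ for all }j\ge0\}$ and $\{(\lambda_k)_{k\ge1}\in A\}$ are independent and have positive probability. Apply the ergodic theorem to their intersection.
\end{proof}

The Pisot numbers form a closed countable set. In contrast, arithmetic laws are dense.

\begin{lemma}\label{lem:dense}
The arithmetic laws are dense in $\mathcal P(W)$.
\end{lemma}

\begin{proof}
Since $\log2/\log3$ is irrational, $\Gamma$ is dense in $(0,\infty)$, and $v_2$ is unbounded above and below on $\Gamma\cap W$. It is enough to approximate a law $\eta_0$ with finite support in $\Gamma\cap W$. Let $\alpha_0$ be the mean of $v_2(\theta_1)$ under $\eta_0$, and fix $\alpha\ne\alpha_0$ with $0<\alpha<\log_2(1/\lambda_{\max})$.

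Choose $\gamma\in\Gamma\cap W$ such that $a=v_2(1/\gamma)$ has the sign of $\alpha-\alpha_0$ and $|a|$ is large. Then $t=(\alpha-\alpha_0)/(a-\alpha_0)$ is positive and as small as we like. Under $(1-t)\eta_0+t\delta_\gamma$ we have $\E v_2(\theta_1)=\alpha>0$, and
\[
\E v_3(\theta_1)\log3=\E\log\theta_1-\alpha\log2>0.\qedhere
\]
\end{proof}

The category argument needs a lower bound for $|\widehat\mu_\omega|$ that is independent of the law. We obtain it by making a bounded integer admissible.

\begin{lemma}\label{lem:uniform}
There are $c=c(W)>0$ and a dense set of laws for which $\limsup_{\xi\to\infty}|\widehat\mu_\omega(\xi)|>c$ almost surely.
\end{lemma}

\begin{proof}
Ratios of consecutive elements of $\Gamma\cap\N$ tend to $1$. So there is $K_0\ge2$ such that $xW$ meets $\Gamma\cap\N$ for every $x\ge K_0$. Only finitely many $\gamma\in W$ satisfy $K\gamma^j\in\frac12+\Z$ for some positive integers $K<K_0$ and $j$. Fix $\gamma\in\Gamma\cap W$ outside this finite set. By continuity there are $c>0$ and $L$ such that $|\widehat\mu_\omega(K)|\ge2c$ for all such $K$ whenever $\omega$ begins with $L$ copies of $\gamma$.

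Let $\eta$ be arithmetic and let $6^m$ be admissible for it. By the choice of $K_0$ there is a chain
\[
6^m=Q_0>Q_1>\dots>Q_l=K,\qquad Q_i\in\Gamma\cap\N,\quad Q_i/Q_{i-1}\in W,\quad K<K_0 .
\]
Let $\eta'$ be uniform on $\gamma$ and the ratios $Q_i/Q_{i-1}$. For small $t>0$ the law $\eta_t=(1-t)\eta+t\eta'$ is arithmetic, so some $6^{m'}$ is admissible for it.

We claim that $K$ is admissible for $\eta_t$. The reversed chain leads from $K$ to $6^m$ through integers. Under $\eta$, the integer $6^m$ is admissible and both valuations tend to infinity. Hence some finite word of atoms of $\eta$ leads from $6^m$, through integers, to a multiple of $6^{m'}$. The concatenated word has positive probability under $\eta_t$, which proves the claim.

Lemma~\ref{lem:erg} and \eqref{eq:res} now give $\limsup|\widehat\mu_\omega|\ge2c$ almost surely under $\eta_t$. Let $t\to0$ and apply Lemma~\ref{lem:dense}.
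\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
If $U\subset W^\N$ is open, then $\eta\mapsto\eta^\N(U)$ is lower semicontinuous. Suppose that $U_1\supset U_2\supset\cdots$ are open and that $\bigcap U_m$ has full probability for a dense set of laws. Then each set $\{\eta:\eta^\N(U_m)>1-1/m\}$ is open and dense, so $\bigcap U_m$ has full probability for a residual set of laws.

For (a), apply this to $U_m=\{\omega:|\widehat\mu_\omega(\xi)|>c\text{ for some }\xi>m\}$ and use Lemma~\ref{lem:uniform}.

For (b), take $U_m=\{\omega:\Leb(\Lambda_\omega)<1/m\}$. This set is open because $\Lambda_\omega$ varies continuously in the Hausdorff metric. By Lemma~\ref{lem:dense}, arithmetic laws with an atom $\gamma<1/2$ are dense. Fix one, with an admissible $K$, and let $L\in\N$. By Lemma~\ref{lem:erg}, almost surely some $K$-resonant time $n$ is followed by $L$ copies of $\gamma$. Then $\Leb(\Lambda_{\sigma^n\omega})\le C(2\gamma)^L$, and \eqref{eq:res} gives
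\[
\Leb(\Lambda_\omega)\le(C+1)KC(2\gamma)^L.
\]
As $L$ is arbitrary, $\Leb(\Lambda_\omega)=0$ almost surely for this dense set of laws.
\end{proof}

\begin{remark}\label{rem:example}
For $\eta=\frac35\delta_{2/3}+\frac25\delta_{3/4}$ we have $\E v_2(\theta_1)=\E v_3(\theta_1)=1/5$. For every integer $K$, the numbers $K(2/3)^j$ have odd denominators, so $\widehat\mu_{(2/3,2/3,\dots)}(K)\ne0$. By continuity, Lemma~\ref{lem:erg} and \eqref{eq:res}, $\mu_\omega$ is almost surely singular.
\end{remark}

\section{Proof of Theorem \ref{thm:thin}}\label{sec:thin}

We begin with (a). Write $\lambda_j=\lambda_j^0\exp(\sum_ib_{j,i}r_i)$, $M_i=\log(1/r_i)$ and $\chi=-\log\lambda_g<\log2$. The difference of two independent samples from $\mu_\omega$ is
\[
Z=\sum_jd_jR_j,
\]
where the $d_j$ are independent and equal $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. We will bound the density of $Z$ for fixed $d=(d_j)$ using the signs, and then average over $d$.

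Call the sign $b_{j,i}$ \emph{free} if $2^i>j^2$. Let $\mathcal G$ be the $\sigma$-algebra generated by the $\lambda^0_j$ and the signs that are not free. Put $S_j=-\E[\log R_j\mid\mathcal G]$. The increments of $S_j$ lie in $[\log(1/\lambda_{\max}),\log(1/\lambda_{\min})]$. For any values in $[-1,1]$ of the free signs,
\begin{equation}\label{eq:S}
|S_j+\log R_j|\le\sum_{k\ge1}\ \sum_{2^i>k^2}r_i=:C_0<\infty .
\end{equation}

Let $C_1=1+1/\log(1/\lambda_{\max})$, and fix $\eps\in(0,1)$ with
\begin{equation}\label{eq:eps}
\Big(\frac{1-\eps}{\chi}-C_1\eps\Big)\log2\ge1+2\eps .
\end{equation}
We choose a large integer $L$, then a large $A$, and finally a large $\mathcal G$-measurable integer $n_0$. For $n\ge n_0$ define
\[
\delta_n=e^{-nL},\qquad V_n=\lceil A\log n\rceil,\qquad I_n=\{2Lk:V_n<k\le2V_n\},
\]
and for $i\in I_n$ define the window
\[
J(n,i)=\{j\ge1:(n+1)L\le S_j+M_i<(n+2)L\}.
\]
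These are the places where a sign with index $i$ can move $Z$ by a little less than $\delta_n$. Each window has at most $C_1L$ elements. For fixed $n$ the windows are disjoint, since $M_{i+1}\ge M_i+\log2$. For $n\ge n_0$ and $i\in I_n$ we have
\begin{equation}\label{eq:range}
2^i\ge n^{10},\qquad r_i\le n^{-10},\qquad M_i\le n .
\end{equation}
The last inequality is the only use of the hypothesis $\log M_i=o(i)$. Since $j=O(nL)$ for $j\in J(n,i)$, both $b_{j,i}$ and $b_{j+1,i}$ are then free.

\begin{lemma}\label{lem:count}
Almost surely, $\sum_{i\in I_n}\#J(n,i)\ge(1-\eps)V_nL/\chi$ for all large $n$.
\end{lemma}

\begin{proof}
By \eqref{eq:S} and \eqref{eq:range}, it is enough to count visits of the increasing random walk $-\log R_j$ to $V_n$ disjoint deterministic intervals in $(0,\infty)$, each of length $L-2C_0$. Take $L$ large, and condition on the walk up to its entrance into one of these intervals. By the strong Markov property and the law of large numbers, that interval receives at least $(1-\eps/3)L/\chi$ visits with probability at least $1-\eps/3$. By the Azuma--Hoeffding inequality, this happens for at least $(1-2\eps/3)V_n$ of the intervals, outside an event of probability at most $\exp(-2\eps^2V_n/9)$. These probabilities are summable when $A$ is large.
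\end{proof}

From now on we condition on $\mathcal G$, and take $n_0$ so that Lemma~\ref{lem:count} holds for $n\ge n_0$. Call $n\ge n_0$ \emph{good} for $d$ if at least $\eps V_n$ of the windows $J(n,i)$ contain an index $j$ with $d_j\ne0$. Otherwise call it \emph{bad}. Let $B(d)$ be the number of bad $n$.

\begin{lemma}\label{lem:density}
There is an absolute constant $C_2\ge1$ such that the law $\nu$ of $Z$, given $\mathcal G$ and $d$, satisfies
\[
\sup_x\nu[x,x+\delta_n]\le C(L,n_0)\,(C_2e^L)^{B(d)}\,\delta_n\qquad(n\ge n_0).
\]
\end{lemma}

\begin{proof}
Fix a Schwartz function $\phi$ with $\widehat\phi=1$ on $[-1,1]$ and $\widehat\phi=0$ off $[-2,2]$. Put
\[
\phi_n=\delta_n^{-1}\phi(\cdot/\delta_n),\qquad F_n=\|\phi_n*\nu\|_\infty,\qquad H_n=\delta_n^{-1}\sup_x\nu[x,x+\delta_n].
\]
The decay of $\phi$ gives $F_n\le CH_n$. For the converse, take an integrable $\psi\ge\mathbf 1_{[-1,1]}$ with $\widehat\psi$ supported in $[-1,1]$, and rescale it in the same way. Then $\psi_n*\nu=\psi_n*\phi_n*\nu$, so $H_n\le CF_n$. Since $H_n\le e^LH_{n-1}$, we always have
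\[
F_n\le C_2e^LF_{n-1}.
\]
It therefore suffices to show that $F_n\le(1+n^{-2})F_{n-1}$ when $n$ is good.

For each window $J(n,i)$ on which $d$ does not vanish, choose $j$ in it with $d_j\neq0$. Let $\mathcal E$ consist of the resulting pairs $(j,i)$ and $(j+1,i)$, and condition on all signs outside $\mathcal E$. Let $\bar R_k$ be the value of $R_k$ when the signs in $\mathcal E$ are replaced by $0$, and put $\bar Z_j=\sum_{k\ge j}d_k\bar R_k$. By \eqref{eq:S}, if $L$ is large then
\begin{equation}\label{eq:small}
r_i\sum_{k\ge j}\bar R_k\le\delta_n/20\qquad\text{for all }(j,i)\in\mathcal E.
\end{equation}
The linearisation of $Z$ in the remaining signs is
\[
Z'=\bar Z_1+\sum_{(j,i)\in\mathcal E}b_{j,i}\,r_i\bar Z_j .
\]
Using $|e^t-1-t|\le t^2$ for $|t|\le1$, together with \eqref{eq:range} and \eqref{eq:small}, we get
\[
|Z-Z'|\le\sum_k\bar R_k\Big(\sum_{(j,i)\in\mathcal E,\ j\le k}r_i\Big)^2\le(2V_n)^2n^{-10}\delta_n\le n^{-9}\delta_n .
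\]
In particular $|Z-\bar Z_1|\le n\delta_n$.

Let $\kappa=\phi_n-\phi_{n-1}$. Its Fourier transform is supported where $e^{-L}\le\delta_n|\xi|\le2$. If $d_j\ne0$, then $|\bar Z_j-\bar Z_{j+1}|=\bar R_j$. So one of the two pairs from each chosen window has a coefficient in $Z'$ of modulus between $\frac12e^{-C_0-2L}\delta_n$ and $\delta_n/20$. Hence, on the support of $\widehat\kappa$,
\[
|\E e^{-2\pi i\xi Z'}|=\prod_{(j,i)\in\mathcal E}|\cos(2\pi\xi r_i\bar Z_j)|\le e^{-c_L\eps V_n}\le n^{-9},
\]
where $c_L>0$ is independent of $A$, and $A$ is large. We also have $\|\widehat\kappa\|_1\le C\delta_n^{-1}$ and $\|\kappa'\|_\infty\le C\delta_n^{-2}$. It follows that the conditional expectation of $\kappa(x-Z)$ has modulus at most $Cn^{-9}\delta_n^{-1}$ for every $x$.

We use this bound when $|x-\bar Z_1|\le2n\delta_n$, which forces $|x-Z|\le3n\delta_n$. In the other case $|x-Z|>n\delta_n$. Averaging over the signs outside $\mathcal E$ gives
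\[
|\kappa*\nu(x)|\le Cn^{-9}\delta_n^{-1}\nu[x-3n\delta_n,x+3n\delta_n]+\int_{|x-z|>n\delta_n}|\kappa(x-z)|\,d\nu(z)\le C_Ln^{-8}H_n .
\]
Thus $F_n\le F_{n-1}+C_L'n^{-8}F_n$, which is enough when $n_0$ is large.
\end{proof}

The events that different scales are bad are dependent. We handle this with Finner's inequality \cite{Fin}. It states that if $f_n\ge0$ are finitely many functions of independent variables, $f_n$ depends only on the variables indexed by $J_n$, and $p_n\ge1$ satisfy $\sum_{n:\,j\in J_n}1/p_n\le1$ for every $j$, then $\E\prod f_n\le\prod\|f_n\|_{p_n}$.

\begin{lemma}\label{lem:finner}
$\E_d\,(C_2e^L)^{B(d)}<\infty$.
\end{lemma}

\begin{proof}
Let $f_n=C_2e^L$ if $n$ is bad and $f_n=1$ otherwise. This depends only on the $d_j$ with $j\in J_n=\bigcup_iJ(n,i)$. Put $p_n=(1+\eps)V_n$.

Fix $j$, and let $n$ be least with $j\in J_n$. If $j\in J(n',i)$, then $n'(L-1)\le S_j<(n+2)L$ by \eqref{eq:range}, so $n'\le2n$. Hence $V_n<i/(2L)\le2V_{2n}$. Moreover $i$ and $j$ determine $n'$. So $j$ lies in at most $2V_{2n}-V_n\le(1+\eps)V_n$ of the sets $J_{n'}$, and the hypothesis of Finner's inequality holds.

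If $n$ is bad, then $d$ vanishes on all but at most $\eps V_n$ windows. Summing over the choice of these windows, Lemma~\ref{lem:count} and \eqref{eq:eps} give
\[
\PP_d(n\text{ is bad})\le2^{V_n}e^{-(1+2\eps)LV_n}.
\]
For large $L$ and $A$ we obtain
\[
\|f_n\|_{p_n}\le\E_df_n^{p_n}\le1+(2C_2^2e^{-\eps L})^{V_n}\le1+n^{-2}.
\]
Finner's inequality and monotone convergence finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thin}(a)]
By Lemmas~\ref{lem:density} and \ref{lem:finner}, almost surely
\[
\sup_{n\ge n_0}\ \delta_n^{-1}\,\E\big[(\mu_\omega\times\mu_\omega)\{|x-y|\le\delta_n\}\ \big|\ \mathcal G\big]<\infty .
\]
Fatou's lemma gives \eqref{eq:L2}, so $\mu_\omega$ has an $L^2$ density.

Now suppose that $\lambda_g>2^{-1/2}$. The product $\lambda_1\lambda_2$ is again of the form \eqref{eq:noise}, and has geometric mean $\lambda_g^2>1/2$. So the even factors of $\mu_\omega$ convolve to an $L^2$ function, and so do the odd factors. The convolution of two $L^2$ functions is continuous.
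\end{proof}

For (b) we add to the example of Remark~\ref{rem:example} a noise that is itself integral on average.

\begin{proof}[Proof of Theorem \ref{thm:thin}(b)]
Let $q_1=100$, $N_k=\lceil\exp(q_k^{10})\rceil$ and $q_{k+1}=2N_k$. Let $m_1=100$. Put $m_{i+1}=2N_k$ if $i=q_k$ for some $k$, and $m_{i+1}=m_i+2$ otherwise. Then
\[
m_i\le3q_k\ \text{ for }i\le q_k,\qquad \log m_i=O(i^{10}),\qquad 2\sum_im_i^{-2}<\tfrac1{10}.
\]
Put $u_i=(2^{m_i}+1)/2^{m_i}$ and $r_i=\log u_i$, and define
\[
\frac1{\lambda_j}=\theta_j=\theta_j^\circ\prod_{i\ge1}u_i^{\,e_{j,i}+c_{j,i}} .
\]
Here all the variables are independent, $1/\theta_j^\circ$ has the law in Remark~\ref{rem:example}, $e_{j,i}\in\{0,1\}$ has mean $m_i^{-3}$, and $c_{j,i}$ is a sum of two independent fair signs. This law is supported in $[0.6,0.8]$ and has the form \eqref{eq:noise}, with $\log\log(1/r_i)=O(i^{10})$.

Both valuations of $\theta^\circ_j$ have mean $1/5$. So for a large power $K$ of $6$, with positive probability $K2^{-\lfloor j/10\rfloor}\theta_1^\circ\cdots\theta_j^\circ\in\Z$ for all $j$. Choose $c>0$ and $L$ such that $|\widehat\mu_{\omega'}(K)|\ge2c$ whenever $\omega'\in[0.6,0.8]^\N$ begins with $L$ copies of $2/3$. Call $n$ \emph{prepared} if
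\[
K2^{-\lfloor j/10\rfloor}\theta^\circ_{n-j+1}\cdots\theta^\circ_n\in\Z\quad(1\le j\le n),\qquad\theta^\circ_{n+1}=\dots=\theta^\circ_{n+L}=3/2 .
\]
As in Lemma~\ref{lem:erg}, the prepared times almost surely contain a set of positive density. Condition on such a sequence $(\theta_j^\circ)$.

Let $k$ be large, and write $q=q_k$, $N=N_k$ and $\ell=q^7$. Let $\tilde\omega$ be the sequence obtained by omitting the factors $u_i$ with $i>q$. Say that the \emph{pattern} occurs at $n$ if, for all $i\le q$:
\begin{itemize}
\item $c_{t,i}=0$ for $n-\ell<t\le n+L$, and $e_{t,i}=0$ for $n<t\le n+L$;
\item for $1\le j\le\ell$, we have $e_{n-j+1,i}=1$ exactly when $m_i^3$ divides $j$.
\end{itemize}
This has probability at least $(54q^3)^{-q(\ell+L)}\ge\exp(-q^9)$. We can select at least $N/q^8$ prepared times in $[N/2,N]$ that are $(\ell+L)$-separated. The pattern occurs at these times independently. So with probability tending to $1$ as $k\to\infty$, it occurs at one of them. Condition on the last such time $n$. The variables $e_{t,i},c_{t,i}$ with $t\le n-\ell$ keep their original law.

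Put $E_i(j)=\sum_{n-j<t\le n}(e_{t,i}+c_{t,i})$. For $j\le\ell$ we have $E_i(j)=\lfloor j/m_i^3\rfloor$. By Hoeffding's inequality,
\[
0\le E_i(j)\le2j/m_i^3\qquad\text{for all }i\le q,\ j\le n,
\]
outside an event of probability at most $2q\sum_{j>\ell}\exp(-c'j/q^6)$, which tends to $0$. When these inequalities hold, the denominator of $\prod_{i\le q}u_i^{E_i(j)}$ divides $2^{\lfloor j/10\rfloor}$. Since $n$ is prepared, it is then $K$-resonant for $\tilde\omega$, and the next $L$ terms of $\tilde\omega$ equal $2/3$. By \eqref{eq:res},
\[
|\widehat\mu_{\tilde\omega}(\xi)|\ge2c\qquad\text{for some }\xi\in[(5/4)^{N/2},K2^N].
\]

Finally, $m_{q+1}=2N$. So the partial products of $\omega$ and $\tilde\omega$ satisfy $\sum_j|R_j-\tilde R_j|=O(4^{-N})$, and hence $|\widehat\mu_\omega(\xi)-\widehat\mu_{\tilde\omega}(\xi)|=O(2^{-N})$. Thus, with probability tending to $1$, we have $|\widehat\mu_\omega(\xi)|\ge c$ for some $\xi\ge(5/4)^{N_k/2}$. Almost surely this happens for infinitely many $k$, and so $\mu_\omega$ is singular.
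\end{proof}

\section{Proof of Theorem \ref{thm:fat}}\label{sec:fat}

We first show that a random cube of translates with bounded mean multiplicity does not cover the circle $\T=\R/\Z$.

\begin{lemma}\label{lem:poisson}
For all $M,\eps>0$, the following holds for all large $m$. Let $G\subset\T$ be a Borel set with $\Leb(G)\le M2^{-m}$, and let $x$ be uniform on $\T^m$. Then
\[
\PP\Big(\bigcup_{v\in\{0,1\}^m}(G+v\cdot x)=\T\Big)<\eps .
\]
\end{lemma}

\begin{proof}
Enlarging $G$, we may consider an arbitrary sequence of sets $G=G_m$ of measure exactly $M2^{-m}$. Let $z_1,z_2$ be further independent uniform points of $\T$, and put $N_t=\#\{v:z_t-v\cdot x\in G\}$.

A mixed factorial moment of $(N_1,N_2)$ of total order $k$ is a sum, over $k$-tuples of distinct linear forms $z_t-v\cdot x$, of the probability that all of them lie in $G$. Up to the signs of its columns, the $k\times(m+2)$ coefficient matrix of such a tuple has entries in $\{0,1\}$, and its rows are distinct and non-zero. If its rank is $k$, the forms are independent and uniform, and the probability is $\Leb(G)^k$.

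If the rank is $d<k$, the probability is at most $\Leb(G)^d$. The column space $V\subset\R^k$ is spanned by vectors in $\{0,1\}^k$, so it has $O_k(1)$ possible values. Some $d$ coordinates determine the others on $V$, so $\#(V\cap\{0,1\}^k)\le2^d$. If equality held, each remaining coordinate would be a linear function mapping $\{0,1\}^d$ into $\{0,1\}$. Such a function is zero or a coordinate function, which would give a zero row or a repeated row. Hence there are $O_k((2^d-1)^m)$ tuples of rank $d$. Their total contribution is $O_{k,M}((1-2^{-d})^m)$, and there are $(1-o(1))2^{km}$ tuples of full rank.

So the moment tends to $M^k$, and $(N_1,N_2)$ converges in law to a pair of independent Poisson variables of mean $M$. Let $U$ be the uncovered set. Then
\[
\E\Leb(U)=\PP(N_1=0)\to e^{-M},\qquad\E\Leb(U)^2=\PP(N_1=N_2=0)\to e^{-2M}.
\]
Therefore $\Leb(U)\to e^{-M}>0$ in probability.
\end{proof}

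We now define the system. Let $p\in(0,2^{-16})$ solve
\[
(1-p)2^{-1/2}+p\,2^{15}=1 .
\]
Let the $g_k$ be i.i.d., equal to $32$ with probability $p$ and to $1$ otherwise. Put
\[
n_k=g_1+\dots+g_k,\qquad X_k=2k-n_k .
\]
The walk $X$ has steps $+1$ and $-30$ and positive drift, and $2^{-X_k/2}$ is a martingale.

Let $T_1=4$. Given $T_r$, choose $m_r\ge2$ as in Lemma~\ref{lem:poisson} for $M=2^{8T_r+2}$ and $\eps=2^{-T_r}$. Set
\[
D_r=200(m_r+T_r),\qquad T_{r+1}=2^{D_r/2-2T_r},\qquad S=\N\cap\bigcup_{r\ge1}[T_r,D_r].
\]
With independent fair bits $b_{k,l,s}\in\{0,1\}$, define
\[
a_{k,1}=1+\sum_{s\in S}b_{k,1,s}2^{-s}\in[1,\tfrac98],\qquad
a_{k,2}=\tfrac34+\sum_{s\in S}b_{k,2,s}2^{-s}\in[\tfrac34,\tfrac78].
\]
The $k$th system consists of the maps $x\mapsto2^{-g_k}(x+\epsilon_1a_{k,1}+\epsilon_2a_{k,2})$ with $\epsilon_1,\epsilon_2\in\{0,1\}$. The equal-weight measure and the attractor are
\[
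\mu=\mathop{\circledast}_{k\ge1}\ \mathop{\circledast}_{l=1,2}\frac{\delta_0+\delta_{a_{k,l}2^{-n_k}}}2,\qquad\Lambda=\operatorname{supp}\mu .
\]
Thus $\mu=\mu_\omega$, where $\lambda_1=2^{-g_1}a_{1,1}$, $\lambda_{2k}=a_{k,2}/a_{k,1}$ and $\lambda_{2k+1}=2^{-g_{k+1}}a_{k+1,1}/a_{k,2}$. These ratios lie in $[2^{-32},7/8]$ and are $1$-dependent.

The time $T_{r+1}$ is chosen so that the largest fall of $X$ before it is slightly less than $D_r$. The next lemma makes this precise. In the rest of this section $c$ and $C$ denote positive absolute constants.

\begin{lemma}\label{lem:walk}
\begin{enumerate}
\item[(i)] For $N,t\ge1$, we have $\PP\big(\sum_{0\le i\le j\le N}2^{X_i-X_j}>tN^2\big)\le Ct^{-1/2}$.
\item[(ii)] For large $r$, with probability at least $1-C2^{-T_r}$ there are $0\le i<j\le T_{r+1}/64$ with
\[
j-i\le D_r/4\qquad\text{and}\qquad X_i-X_j\ge D_r-8T_r .
\]
\end{enumerate}
\end{lemma}

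\begin{proof}
(i) The maximal inequality gives $\PP(\min_kX_k\le-h)\le2^{-h/2}$. Since $X$ is transient, the expected number of visits to any integer $-h$ is at most $C2^{-h/2}$. Let $2^H=tN^2$. The probability that $X_i-X_j>H$ for some $i\le j\le N$ is at most $(N+1)2^{-H/2}\le2t^{-1/2}$. The terms with $X_i-X_j\le H$ have total expectation at most $CN2^{H/2}=Ct^{1/2}N^2$. Now use Markov's inequality.

(ii) Write $T=T_r$, $D=D_r$ and $H=D-8T$. Divide time into consecutive trials. A trial starting at time $i$ ends at the first $j$ such that $X_j>X_i$, or $X_j\le X_i-H$, or $j-i=D/4$. It succeeds if $X_j\le X_i-H$ at its end. The trials are i.i.d. Their expected duration is at most $C$, because $X$ has positive drift.

Let $\PP^*$ be the law of the walk tilted by the martingale $2^{-X_k/2}$. Under $\PP^*$ the step $-30$ has probability $2^{15}p>0.29$, so the mean step is less than $-7$. Hence $\PP^*(X_k\le0\text{ for all }k)>0$, and $\PP^*(X_{D/4}\le-D)\to1$ as $D\to\infty$. For large $r$, the first trial therefore succeeds with $\PP^*$-probability at least $c$. At the end of a successful first trial $X\ge-H-30$, so its $\PP$-probability of success is at least $c2^{-(H+30)/2}$.

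Consider the first $2^{-T}T_{r+1}=2^{H/2+T}$ trials. The probability that all of them fail is at most $\exp(-c2^{T-15})$. The probability that they last longer than $T_{r+1}/64$ in total is at most $C2^{-T}$.
\end{proof}

\begin{lemma}\label{lem:empty}
Almost surely, $\Lambda$ has empty interior.
\end{lemma}

\begin{proof}
Fix a large $r$ and write $T,D,m$ for $T_r,D_r,m_r$. Condition on a sequence $(g_k)$ admitting $i,j$ as in Lemma~\ref{lem:walk}(ii). Put
\[
Q=2^{n_i+D},\qquad\rho=2^{8T}4^{-(j-i)}\ge2^{-D/2}.
\]
Since $n_j-n_i=2(j-i)+X_i-X_j$, we have $Q2^{-n_j}\le\rho$ and $n_j-n_i\ge0.9D$.

Let $\tilde a_{k,l}$ be obtained from $a_{k,l}$ by deleting the bits with $s>D$. These bits have $s\ge T_{r+1}\ge2n_j$, so deleting all of them moves each point of $\Lambda$ by at most $2^{2-T_{r+1}}\le2^{-n_j}$. The terms with $k>j$ contribute at most $2\cdot2^{-n_j}$. For $k\le i$, the number $y_{k,l}=Q\tilde a_{k,l}2^{-n_k}$ is an integer. Therefore
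\begin{equation}\label{eq:cover}
Q\Lambda\subset\sum_{i<k\le j}\ \sum_{l=1,2}\{0,y_{k,l}\}+[0,3\rho]\pmod1 .
\end{equation}

Since $g_k\le32$ and $D\ge200m$, we can choose $m$ indices $k\in(i,j]$ for which $e_k=n_k-n_i$ lies in $[0.6D,0.9D]$. For such $k$ every integer in $(D-e_k,D]$ belongs to $S$. So $y_{k,1}=2^{D-e_k}\tilde a_{k,1}$ is uniform on $2^{-e_k}\Z/\Z$. Add to it an independent uniform variable on $[0,2^{-e_k})$. This produces $m$ independent uniform points $x_k\in\T$, with a total displacement of at most $m2^{-0.6D}\le\rho$.

Let $G\subset\T$ be the sum of $[-\rho,3\rho]$ and the other $2(j-i)-m$ sets $\{0,y_{k,l}\}$ in \eqref{eq:cover}. Then $G$ is independent of the $x_k$, and
\[
\Leb(G)\le4\rho\,4^{j-i}2^{-m}=2^{8T+2}2^{-m},\qquad Q\Lambda\subset G+\sum_k\{0,x_k\}\pmod 1 .
\]
By Lemma~\ref{lem:poisson}, the conditional probability that $Q\Lambda$ covers $\T$ is at most $2^{-T}$. As $Q\ge2^D$, the probability that $\Lambda$ contains a closed interval of length $2^{-D_r}$ is at most $C2^{-T_r}$. Let $r\to\infty$.
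\end{proof}

It remains to show that $\mu$ has a density. For a finite set $B\subset\N$, let $h(B)$ be the number of $k\ge1$ such that $n_k+S$ meets $B$. Put
\[
Z_N=\sum_{B\subset\{1,\dots,N\}}4^{-h(B)} .
\]

\begin{lemma}\label{lem:pair}
$2^N\,\E\big[(\mu\times\mu)\{|x-y|\le2^{-N}\}\mid(g_k)\big]\le3Z_N$.
\end{lemma}

\begin{proof}
Take two independent digit sequences, and let $J$ be the set of levels $k$ at which they differ. The events $k\notin J$ are independent and have probability $1/4$. Let
\[
F=\{1,\dots,N\}\cap\bigcup_{k\in J}(n_k+S).
\]
For each $t\in F$, choose a bit $b_{k,l,s}$ with $n_k+s=t$ such that the two digits with index $(k,l)$ differ. This bit enters the difference of the two points with coefficient $\pm2^{-t}$. Given the digits and all the other bits, the difference is therefore uniform on $2^{\#F}$ values that are $2^{-N}$-separated. So it lies in $[-2^{-N},2^{-N}]$ with probability at most $3\cdot2^{-\#F}$. Finally,
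\[
\E_J\,2^{N-\#F}=\sum_{B\subset\{1,\dots,N\}}\PP_J(B\cap F=\emptyset)=Z_N.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Z}
Almost surely, $\sup_NZ_N<\infty$.
\end{lemma}

\begin{proof}
For $x\in\Z$ put $k(x)=\#\{k\ge1:n_k\le x\}$ and $Y(x)=2k(x)-x$. Then $Y(x)=-x$ for $x\le0$, and $|Y(x)-X_{k(x)}|\le31$ for $x\ge0$. Almost surely $Y(x)/x\to2/\E g_1-1>1/2$ as $x\to+\infty$. In particular
\[
\Sigma=\sum_{y\in\Z}2^{-Y(y)}<\infty .
\]

Fix $r$, and write $T=T_r$, $D=D_r$ and $N=4T_{r+1}$. We estimate $Z_N-Z_{4T}$, which is the sum over the sets $B\subset\{1,\dots,N\}$ with $\max B>4T$. Split $B$ into clusters by cutting between consecutive elements that differ by more than $D-T+1$. To a cluster with least element $u$ and greatest element $v$, associate
\[
x=u-D-1,\qquad y=v-T .
\]
If $n_k\in(x,y]$, then $n_k+[T,D]$ meets the cluster. The intervals $(x,y]$ of different clusters are disjoint. So $4^{-h(B)}$ is at most the product over the clusters of the weights $4^{k(x)-k(y)}$. The total weight of all possible clusters with given $u,v$ is at most
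\[
2^{v-u}4^{k(x)-k(y)}=2^{T-D-1}\,2^{Y(x)-Y(y)} .
\]

Call a cluster \emph{early} if $x<-T$. Only the first cluster of $B$ can be early. Since $x\ge-D$, the early clusters with a given $y$ have total weight at most $2^T2^{-Y(y)}$. All the other clusters together have weight at most
\[
w_r=2^{T-D-1}\sum_{-T\le x<y\le N}2^{Y(x)-Y(y)}\le2^{2T-D}\Sigma+C\,2^{T-D}\sum_{0\le i\le j\le N}2^{X_i-X_j}.
\]
A set $B$ with $\max B>4T$ is either a single early cluster with $y>3T$, or it has at least one cluster that is not early. Hence
\begin{equation}\label{eq:incr}
Z_{4T_{r+1}}-Z_{4T_r}\le2^T\sum_{y>3T}2^{-Y(y)}+(1+2^T\Sigma)(e^{w_r}-1).
\end{equation}

The first term is almost surely $O(2^{-T_r/2})$. For the second, note that $N^2=16\cdot2^{D-4T}$. Apply Lemma~\ref{lem:walk}(i) with $t=2^T$, followed by the Borel--Cantelli lemma. This shows that almost surely $w_r=O(2^{-2T_r})$. So the second term in \eqref{eq:incr} is $O(2^{-T_r})$. The increments \eqref{eq:incr} are therefore summable over $r$, and $Z_N$ is increasing in $N$.
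\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fat}]
By Lemmas~\ref{lem:pair} and \ref{lem:Z} and Fatou's lemma, $\mu$ satisfies \eqref{eq:L2} almost surely. So it has an $L^2$ density, and in particular $\Leb(\Lambda)>0$. By Lemma~\ref{lem:empty}, $\Lambda$ has empty interior almost surely.
\end{proof}

\end{document}
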